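\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={160mm,235mm},centering]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\db}{\bar{\partial}}
\DeclareMathOperator{\mult}{mult}
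\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Zigzags and linear bimeromorphic invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, all linear combinations and congruences of cohomological invariants and Chern numbers that are bimeromorphic invariants of compact complex manifolds. In dimension $n\geq5$ the integer-valued ones form a free abelian group of rank $2n^2+n-3$, with an explicit basis. The main step is to show that the multiplicities of zigzags in the double complex of forms satisfy no linear relations or congruences beyond the known ones. This answers a question of Stelzig and a problem of S.~Yang and X.~Yang. In particular, for every $n\geq3$ we construct $n$-folds whose Fr\"olicher spectral sequence has $d_{n-1}\neq0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

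\subsection{Background}
By the weak factorization theorem \cite{AKMW}, a quantity attached to compact complex manifolds is a bimeromorphic invariant as soon as blow-ups with smooth centers preserve it. Yang and Yang \cite{YY} proved a blow-up formula for Bott--Chern hypercohomology. They deduced that the kernel and cokernel of a natural map
$\mathfrak C^k:H^{k-1}(X,\mathcal H_X)\to H^{k-1}(X,\Omega_X^{\bullet\geq1})$
are bimeromorphic invariants, where $\mathcal H_X$ is the sheaf of pluriharmonic functions, and that so are
\[
\spadesuit^k=\dim H^{k-1}(X,\Omega_X^{\bullet\geq1})-\dim H^{k-1}(X,\mathcal H_X),\qquad
\clubsuit^k=b_k-\dim H^{k-1}(X,\mathcal H_X).
\]

These numbers depend only on the double complex $\cA(X)$ of smooth forms. That complex is a direct sum of squares and finitely many \emph{zigzags} \cite{KQ,St1}. The dimensions of de Rham, Dolbeault, Bott--Chern and Aeppli cohomology, of the Fr\"olicher pages and of Bott--Chern hypercohomology are linear combinations of the multiplicities $\mult_Z(X)$ of the zigzags $Z$ \cite{St1,St4}. The converse problem of computing multiplicities from cohomology is studied in \cite{Pi,Ch}.

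Stelzig \cite{St1} found a list of zigzags whose multiplicities are bimeromorphic invariants. In \cite[Theorem F]{St3} he determined all invariant linear combinations, with coefficients in a field, in dimensions $n\leq4$. For Hodge and Chern numbers alone he did so in all dimensions, extending work of Kotschick and Schreieder \cite{KS}. He reduced the general question to an infinite sequence of construction problems and solved part of them. Already in dimension three, the existence of a nonzero differential $E_2^{0,1}\to E_2^{2,0}$ was left open there \cite[Theorem E]{St3}. Recent work on the bimeromorphic geometry of $\cA(X)$ includes \cite{KLLM,LR}.

\subsection{Motivation and results}
Let $G$ be an abelian group. A \emph{linear invariant} of compact complex $n$-folds is a function
\[
I(X)=\sum_Z\mult_Z(X)\,g_Z+\phi(\{X\}),
\]
where $g_Z\in G$, $\{X\}\in\Omega^U_{2n}$ is the complex bordism class, and $\phi:\Omega^U_{2n}\to G$ is a homomorphism. This covers every linear combination of the above dimensions and of Chern numbers. Taking $G=\ZZ/m$ covers congruences.

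\begin{prob}
Which linear invariants are bimeromorphic invariants?
\end{prob}

The case of Bott--Chern and Hodge numbers is \cite[Problem 4.1]{YY}. We solve the general problem for all $n$ and $G$.

Conjugation $\tau(p,q)=(q,p)$ and duality $\sigma(p,q)=(n-p,n-q)$ act on the zigzags in the square $[0,n]^2$. A zigzag with one vertex is a \emph{dot}. Call a zigzag in $[0,n]^2$ \emph{admissible} if it is a dot or avoids the four corners; for $n=2$ we also require an odd number of vertices. Only admissible zigzags occur in $n$-folds. Call an admissible zigzag \emph{peripheral} if one of the following holds:
\begin{itemize}
\item[(a)] it meets the boundary of $[0,n]^2$;
\item[(b)] it is not a dot and contains $(1,1)$, $(1,n-1)$, $(n-1,1)$ or $(n-1,n-1)$;
\item[(c)] $n=4$ and it has an even number of vertices.
\end{itemize}

\begin{thm}[=Theorem \ref{classification}]\label{thmA}
Let $n\geq2$. A linear invariant of compact complex $n$-folds is a bimeromorphic invariant if and only if it equals $\sum\mult_Z\, g_Z$, where $Z$ runs through representatives of the $\langle\sigma,\tau\rangle$-orbits of peripheral zigzags. The coefficients $g_Z$ are unique. The number of these orbits is $4,16,34$ for $n=2,3,4$, and $2n^2+n-3$ for $n\geq5$.
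\end{thm}

The invariance of these multiplicities is due to Stelzig. What is new is that they are complete and independent in every dimension. This rests on the following theorem, which answers the linear part of \cite[Question 2.9]{St5}, even over $\ZZ$.

\begin{thm}[=Theorem \ref{realization}]\label{thmB}
For every $n$, the classes $\sum_Z\mult_Z(X)\,Z$ of compact complex $n$-folds generate the group of all $\langle\sigma,\tau\rangle$-invariant integer combinations of admissible zigzags.
\end{thm}

The proof needs, for each $r\geq2$, manifolds of dimension $r+1$ with $d_r\neq0$ in each possible position. No smaller dimension allows $d_r\neq0$. For comparison, the examples of Bigalke and Rollenske \cite{BR} have dimension $4r-2$.

For the numbers considered in \cite[Problem 4.1]{YY} the answer is as follows. Put $\Delta^{p,q}=h_{BC}^{p,q}-h_{\db}^{p,q}$.

\begin{thm}[=Theorem \ref{hodgeBC}]\label{thmC}
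Let $n\geq3$. Modulo the relations $h_{\db}^{p,q}=h_{\db}^{n-p,n-q}$ and $h_{BC}^{p,q}=h_{BC}^{q,p}$, a linear combination or congruence of Hodge and Bott--Chern numbers is a bimeromorphic invariant if and only if it is a combination of
\begin{itemize}
\item[(i)] the numbers $h_{\db}^{p,q}$ and $h_{BC}^{p,q}$ with $(p,q)$ on the boundary of $[0,n]^2$;
\item[(ii)] $\Delta^{1,1}$, $\Delta^{n-1,n-1}$, $\Delta^{n-1,1}$, $\Delta^{n-2,1}$ and $\Delta^{n-1,2}$;
\item[(iii)] for $n=4$ only, $\Delta^{2,2}-h_{\db}^{1,2}+h_{\db}^{2,1}$.
\end{itemize}
\end{thm}

Theorem \ref{thmB} concerns integer combinations of manifolds, and it cannot be strengthened to algebraic independence on connected manifolds. Proposition \ref{nonlinear} gives a nonlinear relation valid on all connected threefolds. Whether such relations exist above dimension two was asked in \cite[\S2.1]{St5}.

The article is arranged as follows. Section \ref{sec2} lists generators for the module of zigzags, following the method of \cite{KS,St3}. In Section \ref{sec3} we show how to realize cohomology with twisted coefficients, and we deduce Theorem \ref{thmB} from a list of examples. Section \ref{sec4} classifies the invariants. The examples are constructed in Section \ref{sec5}.

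\subsection*{Conventions}
\begin{itemize}
\item An $n$-fold is a compact complex manifold of pure dimension $n$.
\item $F$ and $\bar F$ are the filtrations by holomorphic and antiholomorphic degree.
\item $b_k^{p,q}=\dim\gr_F^p\gr_{\bar F}^qH^k_{dR}$. Thus $b_k^{0,0}=\dim H^k/(F^1+\bar F^1)$ and $b_k^{k,k}=\dim (F^k\cap\bar F^k)H^k$.
\item $\rho_r^{p,q}$ is the rank of the Fr\"olicher differential $d_r:E_r^{p,q}\to E_r^{p+r,q-r+1}$.
\item An $E_1$-isomorphism is a map of double complexes that is bijective on $\partial$- and $\db$-cohomology. For maps commuting with conjugation it suffices to check $\db$.
\item Wedge signs are often omitted.
\end{itemize}

\section{Multiplicities of zigzags}\label{sec2}

We use the following results of \cite{St1}. A bounded double complex $K$ with finite-dimensional row and column cohomology is a direct sum of squares and finitely many zigzags. The class $[K]=\sum\mult_Z(K)\,Z$ in the free abelian group on zigzags is well defined and is preserved by $E_1$-isomorphisms. The \emph{even} zigzag with $2r$ vertices
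\[
(p,q)\to(p+1,q)\leftarrow(p+1,q-1)\to\cdots\to(p+r,q-r+1)
\]
has multiplicity $\rho_r^{p,q}$. The \emph{odd} zigzag with $2r+1$ vertices
\[
(p,q+r)\to(p+1,q+r)\leftarrow\cdots\to(p+r,q+1)\leftarrow(p+r,q)
\]
has multiplicity $b_k^{p,q}$ with $k=p+q+r$, and its image under $\sigma$ has multiplicity $b_{2n-k}^{n-p,n-q}$. Every zigzag arises from one of these by $\sigma$ or $\tau$, and we call $r$ its \emph{width}. Bott--Chern cohomology counts the vertices with no outgoing arrow. Dolbeault cohomology counts the vertices on no vertical arrow.

Let $\widehat\cF_n$ be the group of $\langle\sigma,\tau\rangle$-invariant integer combinations of zigzags in $[0,n]^2$. Let $\cF_n\subset\widehat\cF_n$ consist of those in which only dots meet the corners. For an $n$-fold $X$ the class $[X]=[\cA(X)]$ lies in $\cF_n$ \cite[\S4]{St1}. We write $\cU_n\subset\cF_n$ for the subgroup generated by these classes.

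Let $x$ and $y$ act by the shifts $(1,0)$ and $(0,1)$. By \cite{KS}, the combinations of dots in $\bigoplus_n\cF_n$ form the graded ring
\[
R=\ZZ[\sA,\sB,\sC],\qquad \sA=1+xy,\quad \sB=x+y,\quad \sC=xy,
\]
with generators of degrees $1,1,2$. Here $\sA=[\PP^1]$, $\sA+\sB$ is the class of an elliptic curve, and $\sC=[\PP^1\times\PP^1]-[\PP^2]$. By the K\"unneth formula, $\cU=\bigoplus\cU_n$ is an $R$-module containing $R$.

The even and odd parts of width $r\geq1$ of an element of $\widehat\cF_n$ are recorded by
\[
P_r=\sum\rho_r^{p,q}x^py^{q-r+1},\qquad Q_r=\sum b_{p+q+r}^{p,q}\,x^py^q .
\]
Put $k=n-r$. Then $P_r$ ranges over the group $\mathcal P_k$ of integer polynomials satisfying $P(x,y)=x^ky^{k+1}P(x^{-1},y^{-1})$. Likewise $Q_r$ ranges over the group $\mathcal Q_k$ of symmetric integer polynomials of degree at most $k$ in each variable. Define elements of pure width and parity by
\begin{align*}
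\pp_r\in\widehat\cF_r&:\ P_r=1+y, & \pp_r'\in\widehat\cF_{r+1}&:\ P_r=y+xy,\\
\qq_r\in\widehat\cF_r&:\ Q_r=1, & \qq_r'\in\widehat\cF_{r+1}&:\ Q_r=1.
\end{align*}

\begin{lem}\label{generators}
For $r\geq2$, the even part of width $r$ of $\bigoplus\cF_n$ is the $R$-module generated by $\pp_r',\sA\pp_r,\sC\pp_r$, and the odd part is generated by $\qq_r',\sA\qq_r,\sC\qq_r$. For $r=1$ the same holds with $\sA\sB$ in place of $\sA$.
\end{lem}

\begin{proof}
Let $P\in\mathcal P_k$. Subtracting multiples of $\sA^{k-j}\sB^j(1+y)$ for $0\leq j\leq k$, we arrange $P(x,0)=0$. By the symmetry of $P$, the polynomial $P(0,y)$ then involves only $y,\dots,y^k$. We remove these terms using $\sA^{k-1-j}\sB^j(y+xy)$ for $0\leq j<k$. The remainder lies in $\sC\mathcal P_{k-2}$. By induction, every even element of width $r$ is $g\pp_r+h\pp_r'$ with $g\in R_k$ and $h\in R_{k-1}$.

The graded ring $\bigoplus\mathcal Q_k$ is generated by the elements $u=1$, $x+y$ and $xy=\sA-u$ of $\mathcal Q_1$, and $u^2=\sA u-\sC$. So every odd element of width $r$ is $g\qq_r+h\qq_r'$.

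The corner condition says that $x^k$ does not occur in $P_r$ or $Q_r$. For $r=1$ it also says that $1$ does not occur in $P_1$ and that $x^ky^k$ does not occur in $Q_1$. In both parities, the first condition means that $\sB^k$ does not occur in $g$, and the second that $\sA^k$ does not occur in $g$. The lemma follows.
\end{proof}

In particular, elements of $\cF_n$ have width at most $n-1$ for $n\geq1$. We have $\cF_n=R_n$ for $n\leq1$ and $\cF_2=R_2\oplus\ZZ\pp_1'\oplus\ZZ\qq_1'$. The Fr\"olicher spectral sequence of a surface degenerates at $E_1$ \cite{BHPV}, and a Hopf surface has $b_1^{0,0}=1$. Hence
\begin{equation}\label{surfaces}
\cU_2=R_2\oplus\ZZ\qq_1'.
\end{equation}

\section{Geometry of blow-ups and suspensions}\label{sec3}

\subsection{Involutions}
Let $\pi:\tilde X\to X$ be the blow-up of a submanifold $Y$ of codimension $c\geq2$, with exceptional divisor $E$. By \cite{St2},
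\begin{equation}\label{blowup}
[\tilde X]=[X]+(xy+\dots+(xy)^{c-1})[Y]=[X]+\sC\,[Y\times\PP^{c-2}].
\end{equation}
Moreover $\pi^*$ is injective on Dolbeault cohomology, and restriction identifies its cokernel with $H_{\db}(E)/\pi^*H_{\db}(Y)$ \cite{RYY,St2}.

\begin{lem}\label{involution}
Let $\Gamma=(\ZZ/2)^k$ act holomorphically on an $n$-fold $X$. For each character $\chi$ of $\Gamma$, the isotypic subcomplex satisfies $[\cA(X)^\chi]\in\cU_n$.
\end{lem}

\begin{proof}
We use induction on $k$. The isotypic classes add up to $[X]$, so we may assume that $\chi(\iota)=-1$ for some $\iota\in\Gamma$. Discard the components of $X$ on which $\iota$ is the identity, since they do not contribute.

Let $\tilde X$ be the blow-up of the fixed locus of $\iota$. The action of $\Gamma$ lifts, and $\iota$ acts trivially on the exceptional divisors. Hence $\cA(X)^\chi\to\cA(\tilde X)^\chi$ is an $E_1$-isomorphism.

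The fixed locus of $\iota$ on $\tilde X$ is a smooth divisor, so $X'=\tilde X/\iota$ is a manifold. In the local model $(z_1,z')\mapsto(z_1^2,z')$, the invariant holomorphic forms are exactly the pullbacks from $X'$. So $\cA(X')\to\cA(\tilde X)^\iota$ is an $E_1$-isomorphism. With $\Gamma'=\ker\chi$ we obtain
\[
[\cA(X)^\chi]=[\cA(\tilde X)^{\Gamma'}]-[\cA(X')^{\Gamma'}],
\]
which lies in $\cU_n$ by induction.
\end{proof}

\subsection{Suspension formulae}
Fix $\lambda=3+2\sqrt2$ and the torus
\[
T=\CC^2/\{(a+b\sqrt2,\,a-b\sqrt2):a,b\in\ZZ[i]\},
\]
with coordinates $(w_+,w_-)$. It has the automorphisms $g=\mathrm{diag}(\lambda^{-1},\lambda)$ and $s(w_+,w_-)=(w_-,w_+)$, and $sgs=g^{-1}$.

A \emph{dihedral cover} of an $m$-fold $Y$ is an infinite cyclic cover $\tilde Y$ with deck generator $\gamma$, together with a holomorphic involution $\iota$ of $\tilde Y$ such that $\iota\gamma\iota=\gamma^{-1}$. For $j\in\ZZ$ put
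\[
\cA(Y;j)=\{\alpha\in\cA(\tilde Y):\gamma^*\alpha=\lambda^j\alpha\},\qquad [Y;j]=[\cA(Y;j)].
\]
This is the complex of forms with values in a flat line bundle, and it need not satisfy the corner condition.

\begin{prop}\label{suspension}
If $j>0$ is even, then $\sA\sB\,[Y;j]$ and $\sC\,[Y;j]$ lie in $\cU_{m+2}$. In particular $[Y;j]\in\widehat\cF_m$.
\end{prop}

\begin{proof}
For $l\geq1$ let $X=(\tilde Y\times T)/\langle\gamma\times g^l\rangle$, with projection $f:X\to Y$. Let $H$ be the space of constant forms on $T$, and let $H_a$ be the $\lambda^{-a}$-eigenspace of $g^*$. The inclusion
\[
\bigoplus_{a=-2}^{2}\cA(Y;al)\otimes H_a\subset\cA(X)
\]
is an $E_1$-isomorphism by the Leray spectral sequence. Indeed, if $\mathcal H^{p,q}$ is the flat bundle on $Y$ with fiber $H^{p,q}$, then $\Omega^p_X=\bigoplus_e f^*(\Omega_Y^{p-e}\otimes\mathcal H^{e,0})$ and $R^qf_*\mathcal O_X=\mathcal H^{0,q}$.

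The spaces $H_{\pm1}$ consist of odd forms and have Hodge polynomial $\sA\sB$. The spaces $H_{\pm2}$ have Hodge polynomial $\sC$. The space $H_0$ consists of even forms, and the two eigenspaces of $s^*$ on it have Hodge polynomials $1+xy+x^2y^2$ and $x^2+xy+y^2$, both in $R_2$.

The commuting involutions $\iota\times s$ and $\mathrm{id}\times(-1)$ act on $X$, and the first interchanges the summands indexed by $a$ and $-a$. Consider the forms fixed by the first. The part on which the second acts by $-1$ has class $\sA\sB[Y;l]$. The part on which it acts by $+1$ has class
\[
\sC[Y;2l]+(1+xy+x^2y^2)[\cA(Y)^{+}]+(x^2+xy+y^2)[\cA(Y)^{-}],
\]
where $\cA(Y)^\pm$ are the eigenspaces of $\iota$. Now apply Lemma \ref{involution} to $X$ and $Y$, with $l=j$ and with $l=j/2$.
\end{proof}

\subsection{Realization of zigzags}
The following proposition is proved in Section \ref{sec5}.

\begin{prop}\label{examples}\leavevmode
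\begin{enumerate}
\item[(i)] There are two threefolds and a fourfold, having only zigzags of width at most one, for which $P_1$ equals respectively
\[
y+x^2y^2,\qquad x(1+2y+2y^2+y^3),\qquad y+x^3y^3.
\]
\item[(ii)] For every $r\geq1$ there are $r$-folds $Y,Y'$ with dihedral covers, and even $j,j'>0$, such that the width $r$ part of $[Y;j]$ is $\pp_r$ and that of $[Y';j']$ lies in $\qq_r+\ZZ\pp_r$.
\item[(iii)] For every $r\geq2$ there are four $(r+1)$-folds for which $(\rho_r^{0,r-1},\rho_r^{0,r},b_r^{0,0},b_r^{r,r})$ has the form
\[
(1,*,*,*),\qquad(0,1,*,*),\qquad(0,0,1,*),\qquad(0,0,0,1).
\]
\end{enumerate}
\end{prop}

\begin{thm}\label{realization}
We have $\cU_n=\cF_n$ for all $n\neq2$. For every $n$, the sums over the orbits of admissible zigzags form a basis of $\cU_n$.
\end{thm}

\begin{proof}
The cases $n\leq2$ were treated in Section \ref{sec2}. We show by induction on $r$ that, for all $n\geq3$, the elements of $\cF_n$ of width at most $r$ lie in $\cU_n$. This holds for $r=0$.

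Let $r=1$. By Propositions \ref{suspension} and \ref{examples}(ii), $\cU$ contains $\sA\sB\pp_1$, $\sC\pp_1$, $\sA\sB\qq_1$ and $\sC\qq_1$. It contains $\qq_1'$ by \eqref{surfaces}, hence the whole odd part of width one by Lemma \ref{generators}. So it contains the even parts of the three classes in Proposition \ref{examples}(i). These are
\[
\sA\pp_1'-\sC\pp_1,\qquad (\sA\sB+3\sC)\pp_1-(\sA+\sB)\pp_1',\qquad \sA(\sA\pp_1'-\sC\pp_1)-\sC\pp_1'.
\]
Therefore $\sA\pp_1',\sB\pp_1',\sC\pp_1'\in\cU$, and Lemma \ref{generators} finishes this case.

Let $r\geq2$. The width $r$ part of an element of $\cF_{r+1}$ is given by
\[
P_r=\rho_r^{0,r-1}(1+xy^2)+\rho_r^{0,r}(y+xy),\qquad Q_r=b_r^{0,0}+b_r^{r,r}xy .
\]
The four vectors in Proposition \ref{examples}(iii) form a basis of $\ZZ^4$. With the induction hypothesis this gives $\cU_{r+1}=\cF_{r+1}$, so $\pp_r',\qq_r',\sA\pp_r,\sA\qq_r\in\cU$. Propositions \ref{suspension} and \ref{examples}(ii), again with the induction hypothesis, give $\sC\pp_r,\sC\qq_r\in\cU$. We conclude by Lemma \ref{generators}.
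\end{proof}

\section{Classification of bimeromorphic invariants}\label{sec4}

\begin{thm}\label{classification}
Let $n\geq2$. Every bimeromorphically invariant linear invariant of $n$-folds is a unique combination of the multiplicities of peripheral zigzags, one from each orbit. Conversely, all such combinations are bimeromorphic invariants. The number of orbits is as stated in Theorem \ref{thmA}.
\end{thm}

\begin{proof}
We first remove the Chern numbers, in the manner of \cite{KS,St3}. Let $I$ be bimeromorphically invariant, and let $c\in\Omega^U_{2n}$ have vanishing $\chi_y$-genus. By Milnor's theorem, $c=\sum n_i\{V_i\}$, where the $V_i$ are products of projective spaces and Milnor hypersurfaces. They are rational and have only cohomology of type $(p,p)$. Hence $\chi_y(c)=0$ implies $\sum n_i[V_i]=0$, and in particular $\sum n_i=0$. It follows that
\[
\phi(c)=\sum n_iI(V_i)=\Bigl(\sum n_i\Bigr)I(\PP^n)=0 .
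\]
So $\phi$ factors through the $\chi_y$-genus. By Hirzebruch--Riemann--Roch, $I$ is therefore given by a homomorphism $\cU_n\to G$.

By weak factorization \cite[Theorem 0.3.1]{AKMW} and \eqref{blowup}, differences of bimeromorphic $n$-folds lie in $\sC\,\cU_{n-2}$. They generate this group, because blowing up $Y\times\{\mathrm{pt}\}$ in $Y\times\PP^2$ adds $\sC[Y]$. The invariants we seek are thus the homomorphisms $\cU_n/\sC\,\cU_{n-2}\to G$.

By Theorem \ref{realization}, $\sC\,\cU_{n-2}$ is spanned by a subset of the basis of $\cU_n$, namely the $(1,1)$-translates of the admissible orbits in dimension $n-2$. The remaining orbits are exactly the peripheral ones.

Finally, $\mathcal P_k$ and $\mathcal Q_k$ both have rank $\binom{k+2}{2}$. Subtracting the corner conditions gives
\[
\operatorname{rank}\cF_n=\lfloor(n+2)^2/4\rfloor+2\tbinom{n+2}{3}-2n-2\qquad(n\geq2).
\]
The groups $\cU_0,\cU_1,\cU_2$ have ranks $1,2,5$. The count follows.
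\end{proof}

\begin{rem}
The first paragraph of the proof also shows that $(0,c)$ is an integer combination of pairs $([X],\{X\})$ whenever $\chi_y(c)=0$. So the Hirzebruch--Riemann--Roch relations are the only linear relations or congruences linking zigzag multiplicities to Chern numbers.
\end{rem}

A \emph{cohomological functor} is a linear functor from bounded double complexes to vector spaces which commutes with direct sums, vanishes on squares and is finite-dimensional on zigzags. Since dimensions are nonnegative, Theorem \ref{classification} gives the following.

\begin{cor}
For a cohomological functor $H$, the number $\dim H(\cA(X))$ is a bimeromorphic invariant of $n$-folds if and only if $H$ vanishes on every admissible zigzag that is not peripheral.
\end{cor}

\begin{rem}
The map $\mathfrak C^k$ is the identity for double complexes supported in $p,q\geq1$. So its kernel and cokernel involve only zigzags of type (a). The zigzags counted by $\spadesuit^k$ and $\clubsuit^k$, asked for in \cite[Problem 4.2]{YY}, are as follows. Put $s_k=b_k^{0,0}$, $t_k=\sum_{q\geq1}b_k^{0,q}$ and $u_k=\sum_r\rho_r^{0,k}$, so that $h_{\db}^{0,k}=s_k+t_k+u_k$. The maps from $H^k(X,\CC)$ to $H^k(\mathcal O)$ and to $H^k(\mathcal O)\oplus H^k(\bar{\mathcal O})$ have ranks $s_k+t_k$ and $s_k+2t_k$. The long exact sequences for $\CC\to\mathcal O$ and $\CC\to\mathcal O\oplus\bar{\mathcal O}$ then give
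\[
\spadesuit^k=t_k-s_{k-1}-u_{k-1},\qquad \clubsuit^k=s_k+2t_k-s_{k-1}-2u_{k-1}.
\]
\end{rem}

\begin{thm}\label{hodgeBC}
For $n\geq3$ and any coefficient group, the bimeromorphically invariant combinations of Hodge and Bott--Chern numbers are those listed in Theorem \ref{thmC}.
\end{thm}

\begin{proof}
Put $m=n-2$. The boundary numbers vanish on $\sC\,\cU_m$. A combination of interior numbers vanishes on $\sC\,\cU_m$ if and only if its shift by $(-1,-1)$ vanishes on $\cU_m$. So we must show that, modulo the two symmetries, the relations on $\cU_m$ are generated by
\begin{equation}\label{five}
\Delta^{0,0}=\Delta^{m,m}=\Delta^{m,0}=\Delta^{m-1,0}=\Delta^{m,1}=0,
\end{equation}
together with $\Delta^{1,1}=h_{\db}^{0,1}-h_{\db}^{1,0}$ if $m=2$. The relations \eqref{five} hold because at these five points an admissible zigzag has no incoming vertical arrow and no outgoing horizontal arrow. The extra relation follows from \eqref{surfaces}.

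Let $I$ be a relation on $\cU_m$. Using the known relations, we may assume that $I$ involves only Hodge numbers and, if $m\geq3$, the following:
\begin{itemize}
\item the $\Delta^{m,j}$ with $2\leq j\leq m-1$;
\item one $h_{BC}^{v}$ for each $\tau$-orbit of points $v\in[0,m-1]^2$ other than $(0,0),(m-1,0),(0,m-1)$.
\end{itemize}
For such a point $v$, put $v'=v+(1,0)$, $v''=v+(0,1)$ and
\[
\xi=(v)+(v''\leftarrow v\to v')-(v\to v')-(v\to v'').
\]
All four zigzags are admissible. The Hodge numbers of $\xi$ vanish, and its only nonzero Bott--Chern number is $h^v_{BC}=1$. All Hodge and Bott--Chern numbers of $\sigma\xi$ vanish. By Theorem \ref{realization} we may evaluate $I$ on $(1+\sigma)\xi$ if $\tau v=v$, and on $(1+\sigma)(1+\tau)\xi$ otherwise. So the coefficient of $h_{BC}^v$ is zero.

The number $\Delta^{m,j}$ counts the arrows $(m,j-1)\to(m,j)$, so it vanishes on $R_m+R_{m-2}\qq_1'$. The Hodge polynomials of these elements form $R_m+R_{m-2}(y+x^2y)$. This is the group of all integer polynomials satisfying Serre symmetry in dimension $m$, by van Dobben de Bruyn's presentation of the Hodge ring (see \cite[\S2]{St3}). Hence the Hodge part of $I$ is zero modulo Serre symmetry. Finally, evaluation on the orbit of $(m,j-1)\to(m,j)$ shows that the coefficient of $\Delta^{m,j}$ is zero.
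\end{proof}

On connected manifolds, the peripheral multiplicities need not be algebraically independent, even apart from the relation $b_0=1$.

\begin{prop}\label{nonlinear}
Every connected threefold satisfies
\[
h_{\db}^{3,0}\,(h_{\db}^{3,0}-1)\prod_{j=0}^{4}(b_1^{0,0}-j)=0 .
\]
\end{prop}

\begin{proof}
Suppose $h_{\db}^{3,0}\geq2$, so that $X$ has positive Kodaira dimension. Both numbers are bimeromorphic invariants. We may therefore assume that the Iitaka fibration is a holomorphic map $f:X\to S$ with connected fibers onto a projective manifold \cite[Theorem 6.11]{Ue}. Some smooth fiber $X_s$ has Kodaira dimension zero and dimension at most two. So $b_1(X_s)\leq4$ by the classification of surfaces \cite{BHPV}.

Let $S^\circ$ be the set of regular values. A homomorphism $\pi_1(X)\to\CC$ that vanishes on $\pi_1(X_s)$ induces a homomorphism $\pi_1(S^\circ)\to\CC$. For each divisor in $S\setminus S^\circ$, a positive power of its meridian is the image of the boundary of a disc in $X$. So the homomorphism descends to $\pi_1(S)$. Since $\pi_1(f^{-1}S^\circ)\to\pi_1(X)$ is onto, the kernel of $H^1(X)\to H^1(X_s)$ is $f^*H^1(S)$. This space lies in $F^1+\bar F^1$, whence $b_1^{0,0}\leq4$.
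\end{proof}

We do not know the answer to the following.

\begin{prob}
For $n\geq4$, do the zigzag multiplicities of connected $n$-folds satisfy a polynomial relation that does not follow from the linear ones and $b_0=1$?
\end{prob}

\section{Examples}\label{sec5}

This section proves Proposition \ref{examples}. Part (i) is \S\ref{widthone}. Part (ii) is given by \S\ref{curves} and Example \ref{Yr}. The four vectors of part (iii) come, in order, from Examples \ref{first} and \ref{fourfold}, Example \ref{second}, Example \ref{third} and Example \ref{fourth}.

We use two standard facts. First, let $X\to Y$ be a holomorphic principal elliptic bundle with a connection form $\theta$ of type $(1,0)$. Then $\cA(Y)\otimes\Lambda(\theta,\bar\theta)\subset\cA(X)$ is an $E_1$-isomorphism. Indeed, this is the subcomplex of invariant forms, and a connected compact complex group acts trivially on Dolbeault cohomology. Here $\cA(Y)$ may be replaced by any subalgebra that contains $d\theta$ and $d\bar\theta$ and whose inclusion is an $E_1$-isomorphism.

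Second, consider integrable structure equations over $\mathbb Q(i)$ in which the differential of each $(1,0)$-form involves only earlier forms and their conjugates. By Malcev's theorem they define a complex nilmanifold, which is a tower of principal elliptic bundles. By the first fact, we may compute with its left-invariant forms.

\subsection{Calabi--Eckmann and Iwasawa manifolds}\label{widthone}
For $j=1,2$, the Calabi--Eckmann manifold $S^3\times S^{2j+1}\to\PP^1\times\PP^j$ has the model $H\otimes\Lambda(\theta,\bar\theta)$, where $H=\CC[h_1,h_2]/(h_1^2,h_2^{j+1})$ and $d\theta=h_1+ih_2$. This model is the direct sum of the subcomplexes
\[
H^{p-1,p-1}\theta\bar\theta\oplus H^{p,p}\theta\oplus H^{p,p}\bar\theta\oplus H^{p+1,p+1}.
\]
Each lies in a unit square, so all zigzags have width at most one. Multiplication by $h_1+ih_2$ on $H$ has kernel and cokernel of dimension two. Hence the Hodge numbers add up to $8$, while the Betti numbers add up to $4$. The only nonzero differentials are therefore $d_1\bar\theta=h_1-ih_2$ and its dual, and $P_1=y+(xy)^{j+1}$.

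The model of the Iwasawa manifold is $K\otimes\bar K$, where $K=\Lambda(\omega_1,\omega_2,\omega_3)$ and $d\omega_3=-\omega_1\omega_2$. The complex $K$ consists of six dots and one horizontal arrow. So all zigzags have width at most one, and $P_1=x(1+2y+2y^2+y^3)$.

\subsection{Products of curves}\label{curves}
Cut $\CC^*$ along the segments $\lambda^{2k}I_\pm$ for $k\in\ZZ$, where $I_\pm=\{2\pm it:1\leq t\leq2\}$. For each $k$, glue the left bank of each of the two slits to the right bank of the other by a vertical translation. We obtain a Riemann surface $\tilde C$ on which $\gamma(z)=\lambda^2z$ acts freely with compact quotient $C$. The form $dz\in\cA(C;2)$ is holomorphic with two simple zeros on $C$, so $C$ has genus two. The hyperelliptic involution has a fixed point and acts by $-1$ on $H_1(C)$. It therefore lifts and makes $\tilde C$ a dihedral cover.

The cohomology of $\cA(C;2)$ is two-dimensional and concentrated in degree one. Let $L$ be the underlying holomorphic line bundle. It has degree zero and no flat section, so Riemann--Roch gives $\dim F^1H^1=h^0(K_C\otimes L)-h^0(L)=1$. The function $\operatorname{Re}z$ is well defined on $\tilde C$, so $[dz]=-[d\bar z]$. This class is nonzero, because a path from $2-2i$ to $2+i$ closes up in $\tilde C$ and has period $3i$. Thus $F^1H^1=\bar F^1H^1$.

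Give $Y'=C^r$ the dihedral cover $\tilde C^r/\{(k_i)\in\ZZ^r:\sum k_i=0\}$. By the K\"unneth formula, $\cA(C;2)^{\otimes r}\to\cA(Y';2)$ is an $E_1$-isomorphism. So $F^1=\bar F^1$ is a hyperplane in $H^r$, and $[Y';2]$ has $b_r^{0,0}=1$.

\subsection{Deformed Nakamura manifolds}
We deform fiber products of Nakamura's threefolds \cite{Na} and a Kodaira surface. Deformations of the threefolds themselves were studied in \cite{Na,Ha}.

Let $\EE=\CC/(\ZZ\log\lambda+2\pi i\ZZ)$, with coordinate $z$, and put $\zeta=dz$. For $k\geq1$, let $N_k\to\EE$ be the quotient of $(\CC/2\pi i\ZZ)\times T$ by $(z,w)\mapsto(z+\log\lambda,g^kw)$. It carries the forms
\[
u_{\pm k}=e^{\pm kz}dw_\pm,\qquad v_{\pm k}=e^{\pm kz}d\bar w_\pm .
\]
Write $z=t_1+it_2$. Let $S\to\EE$ be the quotient of $\mathbb R^4$ by the maps
\[
(t_1,t_2,t_3,t_4)\mapsto(t_1+a,\ t_2+b,\ t_3+at_2+c,\ t_4+e),
\]
where $a\in\ZZ\log\lambda$, $b\in2\pi\ZZ$, $c\in2\pi\ZZ\log\lambda$ and $e\in\ZZ$. This is a Kodaira surface with $(1,0)$-forms $\zeta$ and $\theta=dt_4+2i(dt_3-t_1dt_2)$, and $d\theta=\zeta\bar\zeta$.

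Let $X$ be a fiber product over $\EE$ of several $N_k$ and at most one copy of $S$. Give it the cyclic cover induced by $\CC/2\pi i\ZZ\to\EE$. Let $V$ be the span of $\bar\zeta$ and of the forms $u_{\pm k},v_{\pm k},\theta,\bar\theta$ of the factors. Together with $\zeta$, these forms are a complex coframe. We have $d\alpha=\zeta\wedge D\alpha$ on $V$, where
\[
Du_l=lu_l,\qquad Dv_l=lv_l,\qquad D\theta=-D\bar\theta=\bar\zeta,\qquad D\bar\zeta=0 .
\]
Extend $D$ to $\Lambda V$ as a derivation.

The $(1,0)$-forms of $X$ are spanned by $\zeta$ and the subspace $U_0\subset V$ generated by the $u_l$ and $\theta$. Let $U\subset V$ be any subspace close to $U_0$. By compactness, $\zeta$ and $U$ span the $(1,0)$-forms of an almost complex structure. It is integrable since $dU\subset\zeta\wedge V$. Call the resulting manifold $X_U$.

\begin{lem}\label{model}
Equip $\cM=\Lambda V\oplus\zeta\Lambda V$ with the differential $\alpha\mapsto\zeta(D+j)\alpha$ for $\alpha\in\Lambda V$, and filter it by the powers of the ideal $(\zeta,U)$. Then multiplication by $e^{jz}$ is a filtered map $\cM\to\cA(X_U;j)$ which induces an isomorphism of spectral sequences from the first page on.
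\end{lem}

\begin{proof}
Since $e^{jz}$ is holomorphic and nowhere zero, it suffices to compare first pages for $j=0$. The projection $X_U\to\EE$ is a holomorphic submersion. Its fibers are complex tori, because the forms in $V$ restrict to constant forms. The $(0,1)$-parts of the elements of $V$ are $\db$-closed, and $\Lambda(V/(U+\CC\bar\zeta))$ restricts isomorphically onto $H^\bullet(\mathcal O)$ of each fiber. By Grauert's theorem the higher direct images of $\mathcal O$ are free on these classes. The Leray spectral sequence then gives $H^\bullet(X_U,\mathcal O)=\Lambda(V/U)$.

The bundle $\Omega^p$ has a subbundle holomorphically trivialized by $\zeta\Lambda^{p-1}U$, with quotient holomorphically trivialized by $\Lambda^pU$. The complex $\gr^p\cM$ has the corresponding subcomplex $\zeta\Lambda^{p-1}U\otimes\Lambda(V/U)$ and quotient $\Lambda^pU\otimes\Lambda(V/U)$, both with zero differential. The five lemma finishes the proof.
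\end{proof}

Suppose now that
\[
V=V_1\oplus\dots\oplus V_{r-1}\oplus V',\qquad U=\CC\alpha_1\oplus\dots\oplus\CC\alpha_{r-1}\oplus U',
\]
where each $V_i$ is a $D$-invariant plane with basis $\alpha_i,D\alpha_i$. Suppose also that $V'$ has a basis of eigenvectors, part of which spans $U'$. Let $c_1,\dots,c_t$ be the eigenvalues of the remaining basis vectors. Let $\Sigma$ be the spectrum of $D$ on $W=V_1\otimes\dots\otimes V_{r-1}$, that is, the set of sums of one eigenvalue from each plane.

\begin{lem}\label{ranks}
The complex $\cA(X_U;j)$ has
\[
\rho_r^{0,r-1}=\nu(j),\qquad\rho_r^{0,r}=\sum_{i=1}^t\nu(j+c_i),
\]
for a function $\nu$ with the following properties. If $-a\in\Sigma$, then $\nu(a)=0$. If $a+\Sigma\subset(0,\infty)$, or if $r=2$ and $-a\notin\Sigma$, then $\nu(a)=1$.
\end{lem}

\begin{proof}
The decompositions $\Lambda V_i=\CC\oplus V_i\oplus\Lambda^2V_i$ and the monomial basis of $\Lambda V'$ split $\cM$ as a filtered complex. A summand with fewer than $r-1$ factors $V_i$ occupies at most $r$ consecutive filtration degrees, so it has $d_r=0$. The other summands are $W\ell\to\zeta W\ell$, with $\ell$ a monomial in $\Lambda V'$. The map is $D+a$ on $W$, where $a$ is $j$ plus the eigenvalue of $\ell$.

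Put $\alpha=\alpha_1\otimes\dots\otimes\alpha_{r-1}$, which spans $F^{r-1}W$. On such a summand $d_r$ can only go from the lowest filtration degree to the highest. Its rank $\nu(a)$ is $1$ if
\[
\alpha\in(D+a)W\setminus(D+a)F^1W,
\]
and $0$ otherwise. It starts at $(0,r-1)$ exactly when $\ell=1$, and at $(0,r)$ exactly when $\ell$ is a basis vector outside $U'$. This proves the two formulae.

An eigenvector of the transpose of $D|_{V_i}$ does not vanish on $\alpha_i$. If $-a\in\Sigma$, a suitable product of such covectors kills $(D+a)W$ but not $\alpha$. So $\nu(a)=0$.

If $-a\notin\Sigma$, then $\nu(a)=1$ exactly when $(D+a)^{-1}\alpha\notin F^1W$. For $r=2$ this holds because $\alpha_1$ is not an eigenvector. In general, $F^1W$ is the kernel of $\varphi=\bigotimes\varphi_i$, where $\varphi_i(\alpha_i)=0$ and $\varphi_i(D\alpha_i)=1$. If $a+\Sigma\subset(0,\infty)$, then
\[
\varphi\bigl((D+a)^{-1}\alpha\bigr)=\int_0^\infty e^{-as}\prod_i\varphi_i(e^{-sD}\alpha_i)\,ds .
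\]
If $V_i$ has eigenvalues $b\neq c$, the $i$-th factor is $(e^{-sb}-e^{-sc})/(b-c)$. If $b=c$, it is $-se^{-sb}$. Every factor is negative for $s>0$, so the integral is nonzero.
\end{proof}

In the next three examples, $\epsilon\neq0$ is small.

\begin{ex}\label{Yr}
For $r\geq1$, take $\lfloor(r-1)/2\rfloor$ copies of $N_1$, and $S$ if $r$ is even. Let $U$ be spanned by $u_1+\epsilon v_{-1}$ and $u_{-1}+\epsilon v_1$ for each copy, and by $\theta$ if $r$ is even. Call this $r$-fold $Y_r$. There are $r-1$ planes, and $V'=\CC\xi$, where $\xi=\bar\zeta$ for odd $r$ and $\xi=\theta+\bar\theta$ for even $r$. We have $D\xi=0$. The spectrum $\Sigma=\Sigma_r$ lies in $(-r,r)$ and contains $0$.

Consider the involution of the cyclic cover which sends $z$ to $-z$, interchanges $w_+$ and $w_-$, and fixes $t_3,t_4$. It inverts the deck generator and preserves $U$ and $\CC\zeta$. So the cover is dihedral. For even $j>r$, Lemma \ref{ranks} gives $\rho_r^{0,r-1}=1$. Moreover $D+j$ is invertible on $\Lambda V$, so there are no odd zigzags. The width $r$ part of $[Y_r;j]$ is therefore $\pp_r$.
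\end{ex}

\begin{ex}\label{first}
We obtain $\rho_r^{0,r-1}=1$ in dimension $r+1$ for $r=2$ and $r\geq4$. For $r=2$, take $N_1$ with $U=\langle u_1+\epsilon v_{-1},\,u_{-1}\rangle$. Then $\Sigma=\{\pm1\}$, so $\nu(0)=1$.

For $r\geq4$, take $Y_{r-3}\times_\EE N_r\times_\EE N_{r+1}$, and enlarge the subspace of Example \ref{Yr} by
\[
u_r+\epsilon v_{r+1},\qquad u_{r+1}+\epsilon v_r,\qquad u_{-r}+\epsilon v_{-r-1},\qquad u_{-r-1}.
\]
There are $(r-4)+3$ planes, and $\Sigma\subset\Sigma_{r-3}+[r-1,r+2]\subset(0,\infty)$. So $\nu(0)=1$.
\end{ex}

\begin{ex}\label{second}
For $r\geq2$, take the $(r+1)$-fold $Y_{r-1}\times_\EE N_r$, and enlarge the subspace of Example \ref{Yr} by $u_r+\epsilon\xi$ and $u_{-r}$. There are $r-1$ planes, and $V'=\langle u_{-r},v_r,v_{-r}\rangle$. The set $\Sigma=\Sigma_{r-1}+\{0,r\}$ contains $0$ and $r$, and $r+\Sigma\subset(0,\infty)$. Hence
\[
\rho_r^{0,r-1}=\nu(0)=0,\qquad\rho_r^{0,r}=\nu(r)+\nu(-r)=1 .
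\]
\end{ex}

\subsection{Complex nilmanifolds}
The first example supplies the case $r=3$ missing from Example \ref{first}.

\begin{ex}\label{fourfold}
Consider the five-dimensional nilmanifold with structure equations
\[
d\kappa_1=d\kappa_2=d\zeta=0,\qquad d\omega=\mu\zeta,\qquad d\theta=\Theta:=\zeta\omega+\zeta\bar\zeta+\kappa_2\bar\zeta,
\]
where $\mu=\kappa_1+\bar\kappa_2$. It fibers over an abelian surface with holomorphic forms $\kappa_1,\kappa_2$. Let $X$ be the preimage of a smooth ample curve $C$. On $C$ the forms $\kappa_1,\kappa_2$ are linearly independent, and $\kappa_1\kappa_2=0$. The fourfold $X$ has the model $\cM=\cM'\otimes\Lambda(\theta,\bar\theta)$, where $\cM'=\cA(C)\otimes\Lambda(\zeta,\bar\zeta,\omega,\bar\omega)$. We claim that
\begin{equation}\label{d3}
\rho_3^{0,2}=\dim\frac{d\cM^2\cap\cM^{3,0}}{d(F^1\cM^2)\cap\cM^{3,0}}=1 .
\end{equation}
Direct calculation gives
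\begin{equation}\label{primitives}
d(\theta\kappa_1+\bar\theta\bar\zeta-\omega\bar\zeta)=\kappa_1\zeta\omega,\qquad d\bigl(\theta(\kappa_2+\zeta)\bigr)=\kappa_2\zeta\omega .
\end{equation}

For the converse, first consider a one-form $a=\nu+a_1\zeta+a_2\bar\zeta+a_3\omega+a_4\bar\omega$ in $\cM'$, with $\nu\in\cA^1(C)$. Then
\[
da=d\nu+(da_1+a_3\mu)\zeta+(da_2+a_4\bar\mu)\bar\zeta+da_3\,\omega+da_4\,\bar\omega .
\]
Suppose that $da$ has type $(2,0)$. Then $a_3$ and $a_4$ are constant. They vanish, because $\bar\kappa_2$ is not $\db$-exact and $\bar\mu$ is not exact. So $a_1,a_2$ are constant, $d\nu=0$, and $da=0$.

Now let $\beta=\gamma+\theta a+\bar\theta b+c\,\theta\bar\theta$ be a two-form with $\gamma,a,b,c\in\cM'$, and suppose that $d\beta$ has type $(3,0)$. The coefficient of $\bar\theta$ gives $db=c\Theta$. Since $db$ has no term in $\zeta\omega$, we get $c=0$ and $db=0$. The coefficient of $\theta$ then shows that $da$ has type $(2,0)$. Hence
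\[
a=\nu+a_1\zeta+a_2\bar\zeta,\qquad b=\nu'+b_1\zeta+b_2\bar\zeta,
\]
with $\nu,\nu'$ closed and $a_i,b_i$ constant. Moreover $d\beta=d\gamma+\Theta a+\bar\Theta b=\kappa\zeta\omega$ for some $\kappa\in\cA^{1,0}(C)$.

Write the part of $\gamma$ of degree zero on $C$ as
\[
g_1\zeta\omega+g_2\bar\zeta\bar\omega+g_3\zeta\bar\zeta+g_4\omega\bar\zeta+g_5\zeta\bar\omega+g_6\omega\bar\omega.
\]
The terms of $d\beta$ of degree one on $C$ give
\begin{gather*}
dg_6=0,\qquad dg_4+g_6\bar\mu=0,\qquad dg_5+g_6\mu=0,\qquad dg_1+\nu=\kappa,\qquad dg_2+\nu'=0,\\
dg_3+g_4\mu+g_5\bar\mu+\nu-\nu'-a_1\kappa_2+b_2\bar\kappa_2=0 .
\end{gather*}
So $g_6=0$, the functions $g_4,g_5$ are constant, and $\kappa$ is holomorphic. Take the class of the last equation in $H^1(C)$. Its $(0,1)$-part gives $g_5=0$ and $g_4=-b_2$. Its $(1,0)$-part then gives $\kappa=b_2\kappa_1+a_1\kappa_2$. Finally, $b_2$ is the coefficient of $\bar\theta\bar\zeta$ in $\beta$, so it vanishes when $\beta\in F^1$. Together with \eqref{primitives}, this proves \eqref{d3}.
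\end{ex}

The last two examples give odd zigzags of maximal width. Infinite series of generators were already realized by nilmanifolds in \cite{St3}, and the next example belongs to the almost abelian class studied in \cite{AABRW}. We give the calculations in full, since we need several multiplicities at once. All forms below are left-invariant.

\begin{ex}\label{third}
Let $r\geq2$. Take $(1,0)$-forms $\omega_j=a_j+ib_j$ for $0\leq j\leq r$, with $d\omega_0=0$ and $d\omega_j=a_0\omega_{j-1}$. On $V=\langle a_1,\dots,a_r,b_0,\dots,b_r\rangle$ we have $d=a_0\wedge D$, where $D$ has the two Jordan chains
\[
a_r\mapsto\dots\mapsto a_1\mapsto0,\qquad b_r\mapsto\dots\mapsto b_0\mapsto0 .
\]
The exact forms are $a_0\wedge D(\Lambda V)$. A nonzero $(r,0)$-form is not divisible by $a_0$, so $\rho_r^{0,r-1}=0$.

Put $\Omega=\omega_0\cdots\omega_r$. The forms $d(\Omega\bar\omega_j)=\pm\Omega a_0\bar\omega_{j-1}$ with $j\geq2$ are independent. So the closed $(r+1,1)$-forms are spanned by $\Omega a_0$ and $\Omega a_1$.

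Regard $D$ as the lowering operator of an $\mathfrak{sl}_2$-action in which $b_j$ has weight $2j-r$ and $a_j$ has weight $2j-r-1$. The form $b_0\omega_1\cdots\omega_r$ is $i^rb_0\cdots b_r$ plus terms of negative weight. Those terms lie in the image of $D$. The form $b_0\cdots b_r$ spans a trivial representation, so it does not. Hence $[\Omega a_0]$ is a nonzero multiple of a real class.

Modulo $a_0$, the form $\Omega a_1$ is a nonzero multiple of $b_0a_1b_1\omega_2\cdots\omega_r$, which is independent of its conjugate because $r\geq2$. It follows that no nonzero $(r+1,1)$-form is exact, and that $(F^{r+1}\cap\bar F^{r+1})H^{r+2}$ is spanned by $[\Omega a_0]$. Thus $\rho_r^{1,r}=0$ and $b_{r+2}^{r+1,r+1}=1$. By duality, $\rho_r^{0,r}=0$ and $b_r^{0,0}=1$.
\end{ex}

\begin{ex}\label{fourth}
Let $r=2k$ or $r=2k+1$, with $k\geq1$. Take $(1,0)$-forms $\zeta_j,\omega_j$ for $1\leq j\leq k$, a form $\theta$, and for odd $r$ a further closed $(1,0)$-form $\kappa$. Put $\xi=\kappa+\bar\kappa$ for odd $r$. For even $r$ put $\xi=0$ and omit $\kappa$ from all formulae. With $\psi_j=\omega_j+\bar\zeta_j$, the structure equations are
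\[
d\zeta_j=0,\qquad d\omega_1=\xi\zeta_1,\qquad d\omega_j=0\ \ (j>1),\qquad d\theta=\sum_j\zeta_j\psi_j .
\]

Let $K=\Lambda(\zeta_j,\psi_j,\theta)$. For even $r$ consider the forms in $K^{2k}$, and for odd $r$ those in $\xi K^{2k}\oplus K^{2k+1}$. They are closed. They lie in $F^1$, since each monomial contains $\zeta_1$ or $\theta$. Their $(r,0)$-parts exhaust the $(r,0)$-forms. By conjugation, every $(0,r)$-form is the $(0,r)$-part of a closed form in $\bar F^1$. Therefore $\rho_r^{0,r}=0$ and $H^r=F^1+\bar F^1$, that is, $b_r^{0,0}=0$.

Put $\alpha=\sum\zeta_j\omega_j$, $\eta=\sum\zeta_j\bar\zeta_j$ and $\Phi=\alpha^k\kappa$. These forms are closed. Pass to the quotient by the differential ideal $(\xi,\bar\zeta_j,\bar\omega_j,\bar\theta)$. The $(r,0)$-forms inject into this quotient, the $(0,r)$-forms map to zero, and its exact forms do not involve $\theta$. So a closed $(r,0)$-form that is exact, or cohomologous to a $(0,r)$-form, is a multiple of $\Phi$.

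Since $d\theta=\alpha+\eta$ and $d\bar\theta=\bar\alpha-\eta$, we have $[\Phi]=\pm[\eta^k\kappa]$ and $[\bar\Phi]=[\eta^k\bar\kappa]$. Also $\xi\eta^k=k!\,d(\omega_1\bar\zeta_1\zeta_2\bar\zeta_2\cdots\zeta_k\bar\zeta_k)$. Hence $[\Phi]=\pm[\bar\Phi]$. This class is nonzero, because $\eta^k\kappa$ survives in the quotient by the differential ideal $(\xi,\psi_j,\bar\psi_j,\theta,\bar\theta)$, where $d=0$. We conclude that $\rho_r^{0,r-1}=0$ and $b_r^{r,r}=1$.
\end{ex}

This completes the proof of Proposition \ref{examples}.

\end{document}
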